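\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\Effb}{\overline{\operatorname{Eff}}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Linear and secant generation of cones of cycles]{Linear and secant generation of cones of cycles\\ on blow-ups of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the cone of effective $k$-cycles on a point blow-up of $\P^n$ is generated by linear spaces, and what replaces them when it is not. The cone is linearly generated whenever each $d$-plane with $d\geq k$ contains at most $2d-k+1$ of the points. If $k$ is at least an explicit cubic function of the codimension and no $k+2$ points lie on a $k$-plane, this condition is also necessary. In that range, $r$ linearly general points give a linearly generated cone if and only if $r\leq 2n-k+1$. For any number of points on a rational normal curve, we prove that the cones in all dimensions are generated by exceptional classes and joins of secant varieties with linear spaces. Among configurations of $2n-k+2$ linearly general points, those on a rational normal curve have the largest cone.
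\end{abstract}

\maketitle

\section{Introduction}

Few cones of effective cycles of intermediate dimension are known explicitly. Point blow-ups of projective space are a natural place to look for examples, since their cones record how singular a variety of given degree can be at given points. The study of these cones was begun by Coskun, Lesieutre and Ottem \cite{CLO}.

Let $\Gamma=\{p_1,\dots,p_r\}$ be a finite subset of $\P^n$ and let $X^n_\Gamma$ be its blow-up. Fix $1\leq k\leq n-1$, put $c=n-k$, and write $\Effb_k(X^n_\Gamma)$ for the pseudoeffective cone of $k$-cycles. As in \cite{CLO}, this cone is called \emph{linearly generated} if it is spanned by strict transforms of $k$-planes and by $k$-planes in the exceptional divisors.

The main theorem of \cite{CLO} gives linear generation for $r\leq\max(n+2,n+n/k)$ points in linearly general position. The authors obtain the bound $r\leq 2n-k+1$ for very general points, ask whether it holds for all linearly general points, and exhibit special configurations for which it cannot be increased. We give a criterion that applies to points in arbitrary position, and we prove a converse to it when the codimension is small.

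\begin{definition}
The set $\Gamma$ is \emph{$k$-sparse} if, for every $k\leq d\leq n$, every $d$-plane contains at most $2d-k+1$ points of $\Gamma$.
\end{definition}

\begin{theorem*}[\ref{thm-sparse} and \ref{thm-iff}]
Let $\Gamma\subset\P^n$ be a finite set.
\begin{enumerate}
\item If $\Gamma$ is $k$-sparse, then $\Effb_k(X^n_\Gamma)$ is linearly generated.
\item Suppose that $k\geq\frac43(c+1)(2c+1)^2$ and that no $k$-plane contains $k+2$ points of $\Gamma$. Then $\Effb_k(X^n_\Gamma)$ is linearly generated if and only if $\Gamma$ is $k$-sparse.
\end{enumerate}
\end{theorem*}

A linearly general set is $k$-sparse exactly when $r\leq 2n-k+1$, so (1) answers the question above. The count defining sparseness also occurs in the Green--Lazarsfeld conjecture on the syzygies of points \cite{GL}, proved by Green \cite{Green}. The case $k=1$ of (1) is a consequence of the work of Eisenbud and Koh on quadrics through points \cite{EK}.

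Part (2) says that in each fixed codimension, and for all large $n$, linear generation for linearly general points does not depend on their position: it fails for \emph{every} configuration of $2n-k+2$ points. For very general points, failure was shown in \cite[Corollary 4.2]{CLO} for $r\geq 2^{c+1}+k$. Bini and Ugaglia \cite{BU} recently showed that this bound is not optimal for surfaces in $\P^4$. We show that as soon as $n\geq 25c$, it can be replaced by $2c+k+1+5\sqrt{c^3/n}$ (Corollary \ref{cor-threshold}). Some lower bound on $k$ is needed in (2), because the cone of curves is linearly generated for $2^n$ very general points \cite[Proposition 4.1]{CLO}. We do not know the best such bound.

We next describe what happens beyond the linear range. Let $H_k$ be the class of a general $k$-plane and $E_{i,k}$ the class of a $k$-plane in the exceptional divisor over $p_i$.

\begin{definition}
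For $r\geq k+1$, the \emph{secant cone} $\cS_k(n,r)$ is the cone spanned by the classes $E_{i,k}$ and
\[
J_{I,t}=H_k-\sum_{i\in I}E_{i,k}-\frac{t}{c+t}\sum_{i\notin I}E_{i,k},\qquad 0\leq t\leq\frac{k+1}{2},\quad |I|=k+1-2t,
\]
where $t$ is an integer and $I\subseteq\{1,\dots,r\}$.
\end{definition}

The classes $J_{I,0}$ are linear. If $\Gamma$ lies on a rational normal curve $C$, then $J_{I,t}$ is proportional to the class of the join of the points $p_i$, $i\in I$, with the variety of $t$-secant $(t-1)$-planes to $C$.

\begin{theorem*}[\ref{thm-rnc}]
If $\Gamma$ consists of $r\geq k+1$ points on a rational normal curve, then $\Effb_k(X^n_\Gamma)=\cS_k(n,r)$.
\end{theorem*}

This answers the closing question of \cite{CLO}. The cases of curves and divisors follow from Castravet--Tevelev \cite{CT}; see \cite[\S 6]{CLO}. Gould and Liu \cite{GouldLiu} computed the cones of curves, surfaces and divisors on the blow-up along $C$ itself. Our proof also settles their conjecture on extremal rays in the other dimensions (Corollary \ref{cor-GL}).

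For $r\leq 2n-k+1$, the secant cone is spanned by linear classes. The next result therefore extends the linear generation theorem, in sharp form, to the first number of points at which linear generation can fail.

\begin{theorem*}[\ref{thm-next}]
If $\Gamma$ consists of $r=2n-k+2$ points in linearly general position, then $\Effb_k(X^n_\Gamma)\subseteq\cS_k(n,r)$.
\end{theorem*}

We expect this inclusion to hold for all $r$. For larger $r$ we prove it only up to a factor $1+1/k$ in the degree (Proposition \ref{prop-approx}).

\subsection*{The organization of the paper}
Section \ref{sec-prelim} reduces our statements to inequalities between degrees and multiplicities. In \S\ref{sec-sparse} we prove linear generation for sparse sets, and in \S\ref{sec-converse} we prove the converse. Points on a rational normal curve are treated in \S\ref{sec-rnc}, and \S\ref{sec-next} compares them with other linearly general configurations.

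\section{Preliminaries}\label{sec-prelim}

The ground field is $\C$. We write $\P^n=\P(V)$, where projectivizations parametrize lines, and we also use $p_i$ for a vector representing the point $p_i$. Throughout,
\[
c=n-k,\qquad N=2n-k+1=k+1+2c.
\]

\subsection*{Degrees and multiplicities}
For an effective $k$-cycle $Y$ in $\P^n$ we put $a=\deg Y$ and $b_i=\mult_{p_i}Y$. Then $0\leq b_i\leq a$, and the strict transform of $Y$ has class $aH_k-\sum b_iE_{i,k}$. These classes and the $E_{i,k}$ span the effective cone \cite[\S2]{CLO}.

We often use the following form of B\'ezout's inequality \cite[\S12.4]{Fulton}. If effective divisors on a smooth variety meet an effective cycle properly, then the intersection cycle is effective, and its multiplicity at a point is at least the product of the multiplicities of the factors.

The next lemma is essentially contained in \cite[\S2]{CLO}.

\begin{lemma}\label{lem-linear}
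If $\sum b_i\leq(k+1)a$ for every $k$-dimensional variety $Y\subset\P^n$, then $\Effb_k(X^n_\Gamma)$ is linearly generated. The converse holds if no $k$-plane contains $k+2$ points of $\Gamma$.
\end{lemma}

\begin{proof}
The vertices of the polytope $\{0\leq x_i\leq1,\ \sum x_i\leq k+1\}$ are the indicator vectors of the sets $I$ with $|I|\leq k+1$. For such $I$, the class $H_k-\sum_{i\in I}E_{i,k}$ is a sum of linear classes. For the converse, every linear class satisfies the inequality.
\end{proof}

\subsection*{The secant cone}
Membership in the secant cone can be tested with one auxiliary number, which plays the role of a multiplicity along a curve. Write $x_+=\max(x,0)$.

\begin{lemma}\label{lem-secant}
Let $r\geq k+1$, $a>0$ and $0\leq b_i\leq a$. Suppose that a real number $\mu\geq0$ satisfies
\begin{align}
\sum_{i=1}^r(b_i-\mu)_+&\leq(k+1)a-N\mu,\label{eq-A}\\
\sum_{i\in I}b_i+(c+t)\mu&\leq(k-t)a\qquad\text{for all integers }0\leq t\leq k/2\text{ and all }|I|=k-2t.\label{eq-B}
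\end{align}
Then $aH_k-\sum b_iE_{i,k}\in\cS_k(n,r)$.
\end{lemma}

\begin{proof}
Scale so that $a=1$, and put $q_t=t/(c+t)$. If $k$ is odd, \eqref{eq-A} gives $\mu\leq(k+1)/N=q_{(k+1)/2}$. If $k$ is even, \eqref{eq-B} gives $\mu\leq q_{k/2}$. Hence $\mu=(1-\lambda)q_t+\lambda q_{t+1}$ for some $\lambda\in[0,1]$ and some integer $t\geq 0$ with $j:=k-2t\geq1$. The numbers $\alpha=(1-\lambda)(1-q_t)$ and $\beta=\lambda(1-q_{t+1})$ satisfy $\alpha+\beta=1-\mu$ and $(c+t)\alpha+(c+t+1)\beta=c$. Therefore $\beta=(c+t)\mu-t$.

Let $I'\subset I$ have sizes $j-1$ and $j+1$. Up to order, the multiplicities of $(1-\lambda)J_{I,t}+\lambda J_{I',t+1}$ are $\mu+w_i$, where
\[
w=(\underbrace{1-\mu,\dots,1-\mu}_{j-1},\alpha,\alpha,0,\dots,0).
\]
Order the $b_i$ decreasingly and put $z_i=(b_i-\mu)_+$. We claim that $\sum_{i\leq l}z_i\leq\sum_{i\leq l}w_i$ for all $l$. For $l<j$ this holds because $b_i\leq 1$. For $l=j$ it follows from the case $l=j-1$ if $z_j=0$, and otherwise \eqref{eq-B} gives
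\[
\sum_{i\leq j}z_i\leq(j+t)-(c+t)\mu-j\mu=j(1-\mu)-\beta=\sum_{i\leq j}w_i.
\]
For $l>j$ it follows from \eqref{eq-A}, since $\sum w_i=(j+1)(1-\mu)-2\beta=k+1-N\mu$.

By partial summation, any linear form with nonnegative coefficients is no larger at $z$ than at a suitable permutation of $w$. By separation, $z$ is coordinatewise at most a convex combination of permutations of $w$. Since $b_i\leq\mu+z_i$ and the $E_{i,k}$ lie in the cone, the lemma follows.
\end{proof}

\section{Points in arbitrary position}\label{sec-sparse}

In this section we prove the sufficient condition for linear generation.

\begin{theorem}\label{thm-sparse}
If $\Gamma$ is $k$-sparse, then $\sum b_i\leq(k+1)a$ for every effective $k$-cycle in $\P^n$. In particular, $\Effb_k(X^n_\Gamma)$ is linearly generated.
\end{theorem}

It is proposed in \cite[\S3]{CLO} to intersect the cycle with scrolls through $\Gamma$. We carry this out on the Segre variety $\P^n\times\P^1\subset\P(V\otimes\C^2)$, where the scrolls become linear sections. Let $\zeta$ be its hyperplane class and $h$ the class of a fiber over $\P^1$. For a $k$-dimensional variety $Y$ of degree $a$,
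\[
\zeta^{k+1}\cdot(Y\times\P^1)=(k+1)a,\qquad\zeta^kh\cdot(Y\times\P^1)=a.
\]
Given nonzero vectors $\tau_1,\dots,\tau_r\in\C^2$, let $P_i=[p_i\otimes\tau_i]$ and let $\Lambda$ be the span of the $P_i$. Note that $Y\times\P^1$ has multiplicity $b_i$ at $P_i$. For a set of indices $J$, let $V_J\subseteq V$ be the span of the $p_i$ with $i\in J$, and let $\rho_J=\dim V_J$.

\begin{lemma}\label{lem-dimension}
Let $\epsilon\geq0$ be an integer such that $|J|\leq2\rho_J-\min(k+1,\rho_J)+\epsilon$ for all $J$. Fix a $k$-dimensional variety $Y$. For general $\tau_1,\dots,\tau_r$, we have $\dim\Lambda\cap(Y\times\P^1)\leq\epsilon$.
\end{lemma}

\begin{proof}
For $J\neq\emptyset$, let $Z_J\subset\P((\C^2)^J)$ be the set of tuples $(w_i)$ of nonzero vectors such that $\sum_{i\in J}p_i\otimes w_i$ is nonzero and represents a point of $Y\times\P^1$. The linear map $(w_i)\mapsto\sum p_i\otimes w_i$ has image $V_J\otimes\C^2$ and a kernel of dimension $2(|J|-\rho_J)$. Moreover, $\P(V_J\otimes\C^2)$ meets $Y\times\P^1$ in $(Y\cap\P(V_J))\times\P^1$. Consequently,
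\[
\dim Z_J\leq2(|J|-\rho_J)+\min(k+1,\rho_J)\leq|J|+\epsilon.
\]
The fiber of $Z_J\to(\P^1)^J$ over a general point $([\tau_i])$ thus has dimension at most $\epsilon$. As $J$ varies, the images of these fibers cover $\Lambda\cap(Y\times\P^1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sparse}]
We may assume that the cycle is a variety $Y$ and, since $b_i\leq a$, that $r\geq k+2$. Any $k+2$ points of $\Gamma$ are then independent, so $|J|=\rho_J$ whenever $\rho_J\leq k+1$. If $\rho_J>k+1$, sparseness gives $|J|\leq2\rho_J-k-1$. Lemma \ref{lem-dimension} therefore applies with $\epsilon=0$, and $\Lambda\cap(Y\times\P^1)$ is finite. It follows that $k+1$ general hyperplanes containing $\Lambda$ meet $Y\times\P^1$ properly. The resulting effective $0$-cycle has degree $(k+1)a$ and contains $P_i$ with multiplicity at least $b_i$. Now apply Lemma \ref{lem-linear}.
\end{proof}

\section{Cones that are not linearly generated}\label{sec-converse}

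In this section we construct complete intersections that violate the inequality of Theorem \ref{thm-sparse}. The construction works for any spanning configuration.

\begin{theorem}\label{thm-nonlinear}
Let $\Gamma$ be a set of $r=n+1+\kappa$ points spanning $\P^n$. If
\[
\kappa>c\qquad\text{and}\qquad3r(\kappa-c)^2>4\kappa(\kappa+c)^2,
\]
then there is an effective $k$-cycle in $\P^n$ with $\sum b_i>(k+1)a$.
\end{theorem}

Let $\partial_i$ denote differentiation in the direction $p_i\in V$. A form $F$ of degree $g$ has multiplicity at least $g-y$ at $p_i$ if and only if $\partial_i^{y+1}F=0$. We first find a very singular hypersurface. The proof combines the inverse systems of Emsalem and Iarrobino \cite{EI} with a weak form of Macaulay's bound on the growth of Hilbert functions.

\begin{lemma}\label{lem-form}
Let $\Gamma$ be a set of $r=n+1+\kappa$ points spanning $\P^n$, with $\kappa\geq1$, and let $\rho<r/2-\sqrt{r\kappa/3}$. For all large $y$ there is a nonzero form $F$ of degree $g>\rho y$ with $\partial_i^{y+1}F=0$ for all $i$.
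\end{lemma}

\begin{proof}
Let $A=\C[x_1,\dots,x_r]/(x_1^{y+1},\dots,x_r^{y+1})$, and let $K$ be the $\kappa$-dimensional space of linear forms $\sum u_ix_i$ with $\sum u_ip_i=0$. Then
\[
A/KA\cong\Sym V/(p_1^{y+1},\dots,p_r^{y+1}).
\]
Each graded piece of this ring is dual to the space of forms of that degree killed by all the $\partial_i^{y+1}$. Let $g$ be its top nonzero degree. We must bound $g$ from below.

By Nakayama's lemma, $A$ is generated over $\Sym K$ in degrees at most $g$. Replace the module of relations by its initial submodule for a monomial order. This expresses the Hilbert series of $A$ as
\[
Q(z)=\left(\frac{1-z^{y+1}}{1-z}\right)^r=\sum_\nu z^{g_\nu}Q_\nu(z),
\]
where $g_\nu\leq g$ and each $Q_\nu$ is the Hilbert series of a monomial quotient of a polynomial ring in $\kappa$ variables.

Let $O_j$ be the set of exponents of the nonzero monomials of degree $j$ in one such quotient. A divisor of a nonzero monomial is nonzero, so
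\[
(j+1)|O_{j+1}|=\sum_{\beta\in O_{j+1}}\sum_{i=1}^\kappa\beta_i\leq\sum_{\alpha\in O_j}\sum_{i=1}^\kappa(\alpha_i+1)=(j+\kappa)|O_j|.
\]
Hence $(1-z)Q_\nu'(z)\leq\kappa Q_\nu(z)$ for $0<z<1$. Summing over $\nu$, we obtain
\[
g+\frac{\kappa z}{1-z}\geq\frac{zQ'(z)}{Q(z)}=r\left(\frac{z}{1-z}-\frac{(y+1)z^{y+1}}{1-z^{y+1}}\right).
\]
Set $z=e^{-\lambda/(y+1)}$ with $\lambda>0$ fixed. Using $\coth x\leq1/x+x/3$ for $x>0$, we find
\[
\liminf_{y\to\infty}\frac gy\geq r\left(\frac1\lambda-\frac1{e^\lambda-1}\right)-\frac\kappa\lambda\geq\frac r2-\frac{r\lambda}{12}-\frac\kappa\lambda.
\]
For $\lambda=\sqrt{12\kappa/r}$, the right side equals $r/2-\sqrt{r\kappa/3}$.
\end{proof}

To pass to higher codimension we differentiate. This is a familiar way of shrinking a base locus; see for instance \cite{EKL}.

\begin{lemma}\label{lem-derivatives}
Suppose that $\Gamma$ spans $\P^n$, and that $F$ is a nonzero form of degree $g>cy$ with $\partial_i^{y+1}F=0$ for all $i$. Then there is a nonzero effective cycle of codimension $c$ with $b_i\geq(1-cy/g)a$ for all $i$.
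\end{lemma}

\begin{proof}
Take $n+1$ of the $p_i$ as a basis of $V$. Then $F$ has degree at most $y$ in each coordinate. We claim that $F$ has multiplicity at most $jy$ at a general point of any irreducible $W\subseteq V$ of codimension $j$. Choose $n+1-j$ coordinates that are algebraically independent on $W$, and fix their values at a general point of $W$. The restriction of $F$ to the resulting affine space is a nonzero polynomial in $j$ variables. It has degree at most $jy$, which proves the claim.

For $0\leq j<c$, let $L_j$ be the linear system spanned by the partial derivatives of $F$ of order $jy$. By Euler's formula, its base points are the points where $F$ has multiplicity greater than $jy$. By the claim, they form a set of codimension at least $j+1$. General members of $L_0,\dots,L_{c-1}$ therefore meet properly. The members of $L_j$ have degree $g-jy$ and are killed by $\partial_i^{y+1}$, so they have multiplicity at least $g-(j+1)y$ at $p_i$. The intersection cycle satisfies
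\[
a=\prod_{j=0}^{c-1}(g-jy),\qquad b_i\geq\prod_{j=1}^{c}(g-jy)=\frac{g-cy}{g}\,a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nonlinear}]
The hypotheses say that $\rho=cr/(\kappa+c)$ is less than $r/2-\sqrt{r\kappa/3}$. Also $\rho>c$, because $r=\kappa+c+k+1$. The two lemmas give a cycle with
\[
\sum b_i>r(1-c/\rho)a=(r-\kappa-c)a=(k+1)a.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm-iff}
Suppose that $k\geq\frac43(c+1)(2c+1)^2$ and that no $k$-plane contains $k+2$ points of $\Gamma$. Then $\Effb_k(X^n_\Gamma)$ is linearly generated if and only if $\Gamma$ is $k$-sparse. In particular, for $r$ linearly general points it is linearly generated if and only if $r\leq2n-k+1$.
\end{theorem}

\begin{proof}
One direction is Theorem \ref{thm-sparse}. If $\Gamma$ is not $k$-sparse, let $d\geq k$ be minimal such that some $d$-plane $L$ contains a subset $\Gamma'\subseteq\Gamma$ of $2d-k+2$ points. Then $c'=d-k$ satisfies $1\leq c'\leq c$, and $\Gamma'$ spans $L$ by minimality. Since
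\[
3|\Gamma'|>3k\geq4(c'+1)(2c'+1)^2,
\]
Theorem \ref{thm-nonlinear} applies to $\Gamma'\subset L$ with $\kappa=c'+1$. It gives an effective $k$-cycle with $\sum b_i>(k+1)a$, and Lemma \ref{lem-linear} completes the proof.
\end{proof}

\begin{corollary}\label{cor-threshold}
Let $n\geq25c$. If $\Gamma$ consists of $r\geq2n-k+1+5\sqrt{c^3/n}$ linearly general points, then $\Effb_k(X^n_\Gamma)$ is not linearly generated.
\end{corollary}

\begin{proof}
Let $s=\lceil5\sqrt{c^3/n}\,\rceil$, so that $1\leq s\leq c$. Theorem \ref{thm-nonlinear} applies to $N+s$ of the points, because $\kappa=c+s$ and $4\kappa(\kappa+c)^2\leq72c^3<3ns^2$.
\end{proof}

\section{Points on a rational normal curve}\label{sec-rnc}

In this section $\Gamma$ lies on a rational normal curve $C\subset\P^n$.

\begin{theorem}\label{thm-rnc}
For all $r\geq k+1$, we have $\Effb_k(X^n_\Gamma)=\cS_k(n,r)$. In particular, this cone is rational polyhedral and is spanned by effective classes.
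\end{theorem}

Let $Y\subset\P^n$ be a $k$-dimensional variety, and let $\mu$ be its multiplicity at a general point of $C$. Thus $\mu=0$ if $C\not\subset Y$, and $b_i\geq\mu$ by semicontinuity. We will check the two hypotheses of Lemma \ref{lem-secant} for this $\mu$.

\begin{proposition}\label{prop-A}
We have $\sum_{i=1}^r(b_i-\mu)\leq(k+1)a-N\mu$.
\end{proposition}

\begin{proof}
If $Y=C$, both sides vanish. Otherwise the scheme $Z=C\cap Y$ is a proper subscheme of $Y$, and we estimate its Segre class in two ways. The one-dimensional part of $s(Z,Y)$ is $\mu[C]$.

The normal bundle of $C$ is $\cO_{\P^1}(n+2)^{n-1}$ (see \cite[\S3]{GouldLiu}). Its projectivization is $\P^1\times\P^{n-2}$, on which $\cO(1)$ has class $\eta-(n+2)h$, where $h$ and $\eta$ are the hyperplane classes of the two factors. The projectivized normal cone of $Z$ in $Y$ defines an effective $(k-1)$-cycle $\Theta$ on this product. Put $\theta=\eta^{k-1}\cdot\Theta\geq0$. For $k\geq2$ we have $\eta^{k-2}h\cdot\Theta=\mu$, and for $k=1$ we have $\mu=0$. In either case,
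\begin{equation}\label{eq-segre}
\deg s(Z,Y)_0=(\eta-(n+2)h)^{k-1}\cdot\Theta=\theta-(k-1)(n+2)\mu.
\end{equation}
We will show that
\begin{equation}\label{eq-theta}
\sum_{i=1}^r(b_i-\mu)\leq\theta\leq(k+1)a-N\mu.
\end{equation}

For the first inequality, let $\bar C$ and $\bar Y$ be the strict transforms in $X^n_\Gamma$, let $\bar Z=\bar C\cap\bar Y$, and let $E$ be the restriction to $\bar Y$ of the sum of the exceptional divisors. The normal bundle of $\bar C$ is $\cO_{\P^1}(n+2-r)^{n-1}$, so the computation \eqref{eq-segre} gives
\[
\deg s(\bar Z,\bar Y)_0\geq-(k-1)(n+2-r)\mu.
\]
The ideal of $Z$ pulls back to $I_{\bar Z}\cdot\cO_{\bar Y}(-E)$. By the birational invariance of Segre classes and the residual formula \cite[Propositions 4.2 and 9.2]{Fulton},
\begin{align*}
\deg s(Z,Y)_0&=\deg\bigl(s(E,\bar Y)_0+s(\bar Z,\bar Y)_0-kE\cdot s(\bar Z,\bar Y)_1\bigr)\\
&\geq\sum b_i-(k-1)(n+2-r)\mu-kr\mu.
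\end{align*}
Comparing with \eqref{eq-segre} gives $\theta\geq\sum b_i-r\mu$.

For the second inequality, let $G\subset\P^n\times\P^1$ be the graph of an isomorphism $C\cong\P^1$. In suitable coordinates $(x_j)$ and $(v_0:v_1)$, it is cut out as a scheme by the forms $v_1x_j-v_0x_{j+1}$ of class $\zeta$. Moreover, $\zeta\cdot G=n+1$. The scheme $Z'=G\cap(Y\times\P^1)$ is isomorphic to $Z$. Locally its ideal is generated by $I_Z$ and a function $v-f$, where $v$ is a coordinate on $\P^1$ and $f$ is a function on $Y$. There is thus an exact sequence of cones
\[
0\to T_{\P^1}|_{Z'}\to C_{Z'}(Y\times\P^1)\to C_ZY\to0,
\]
so that $s(Z',Y\times\P^1)=c(T_{\P^1})^{-1}\cap s(Z,Y)$ \cite[Examples 4.1.6 and 4.2.6]{Fulton}. The zero-dimensional part of this class has degree $\deg s(Z,Y)_0-2\mu$.

On the blow-up of $Y\times\P^1$ along $Z'$, the forms above define a base-point-free linear system. Its top self-intersection is nonnegative. By \cite[Proposition 4.4]{Fulton}, it equals
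\[
(k+1)a-(k+1)(n+1)\mu-\bigl(\deg s(Z,Y)_0-2\mu\bigr).
\]
By \eqref{eq-segre}, this number is $(k+1)a-N\mu-\theta$.
\end{proof}

The case $k=2$, $t=1$ of the next proposition is due to Gould and Liu \cite[\S3]{GouldLiu}, who also intersect with a secant space.

\begin{proposition}\label{prop-B}
If $0\leq t\leq k/2$ and $|I|=k-2t$, then $\sum_{i\in I}b_i+(c+t)\mu\leq(k-t)a$.
\end{proposition}

\begin{proof}
Parametrize $C$ by $\nu(z)=(1,z,\dots,z^n)$. Let $L\subset V$ be spanned by the $p_i$ with $i\in I$ and by $\nu(z_1),\dots,\nu(z_{c+t})$, where the $z_j$ are general. These $n-t$ vectors are independent, so $L$ has codimension $t+1$. Let $\hat Y\subset V$ be the affine cone over $Y$. We claim that the intersection $L\cap\hat Y$ is proper, that is, of dimension at most $k-t$.

Stratify $L$ by the set $J$ of indices $j$ for which the coefficient of $\nu(z_j)$ is nonzero. A stratum with $|J|\leq t$ has dimension at most $|I|+t=k-t$. Suppose that $|J|>t$. Let $U\subset\C^J$ be the open set where the points $\nu(z_j)$ are distinct and not in $\Gamma$, and consider
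\[
\Phi:\C^I\times(\C^*)^J\times U\to V,\qquad(x,w,z)\mapsto\sum_{i\in I}x_ip_i+\sum_{j\in J}w_j\nu(z_j).
\]
The image of $d\Phi$ is spanned by the $p_i$, $\nu(z_j)$ and $\nu'(z_j)$. It is the span of a divisor of degree $|I|+2|J|$ on $C$, so it has dimension $\min(n+1,|I|+2|J|)$ at every point. Hence $\Phi$ is a submersion or an immersion.

If $\Phi$ is a submersion, then $\Phi^{-1}(\hat Y)$ is empty or has codimension $c$. Its general fiber over $U$ then has dimension at most $|I|+|J|-c\leq k-t$. If $\Phi$ is an immersion, then $\dim\Phi^{-1}(\hat Y)\leq k+1$. Its general fiber then has dimension at most $k+1-|J|\leq k-t$. This proves the claim.

Therefore $Y\cdot\P(L)$ is an effective cycle of dimension $k-t-1\geq0$ and degree $a$. Its multiplicity is at least $b_i$ at $p_i$ for $i\in I$, and at least $\mu$ at each $\nu(z_j)$. If $k-t-1=0$, the inequality is immediate. Otherwise, apply Theorem \ref{thm-sparse} to this cycle and these independent points.
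\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rnc}]
The two propositions and Lemma \ref{lem-secant} give $\Effb_k(X^n_\Gamma)\subseteq\cS_k(n,r)$. It remains to recall why $J_{I,t}$ is effective for $t\geq1$.

Projection from the points indexed by $I$ maps $C$ to a rational normal curve $C'\subset\P^{c+2t-1}$. The $t$-th secant variety of $C'$ has codimension $c$. It is defined by the maximal minors of the $(t+1)\times(c+t)$ Hankel matrix $(x_{i+j})$ \cite[Proposition 9.7]{Harris}, and this determinantal scheme has degree $\binom{c+t}{c}$. Near $(1:0:\dots:0)\in C'$, the matrix reduces to the $t\times(c+t-1)$ matrix $(x_{i+j}-x_ix_j)_{i,j\geq1}$. The linear part is again a Hankel matrix that drops rank in the expected codimension $c$, so its maximal minors define the tangent cone. By homogeneity, the multiplicity at every point of $C'$ is $\binom{c+t-1}{c}=\frac{t}{c+t}\binom{c+t}{c}$. The cone over this secant variety with vertex spanned by the $p_i$, $i\in I$, therefore has class $\binom{c+t}{c}J_{I,t}$.
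\end{proof}

The same inequalities prove the conjecture stated in \cite[\S3]{GouldLiu}.

\begin{corollary}\label{cor-GL}
Let $2\leq k\leq n-1$ and $t=\lfloor(k+1)/2\rfloor$. Let $Y_0$ be the $t$-th secant variety of $C$ if $k$ is odd, and its join with a point of $C$ if $k$ is even. Then the strict transform of $Y_0$ spans an extremal ray of $\Effb_k(\operatorname{Bl}_C\P^n)$.
\end{corollary}

\begin{proof}
Let $F=\P^1\times\P^{n-2}$ be the exceptional divisor. A numerical class $\gamma$ is determined by its degree $a$ and the numbers $\mu=\eta^{k-2}h\cdot\gamma|_F$ and $\theta=\eta^{k-1}\cdot\gamma|_F$. Consider the linear forms
\[
(k+1)a-N\mu-\theta\qquad\text{and}\qquad ta-(c+t)\mu.
\]
They are nonnegative on strict transforms, by \eqref{eq-theta} and Proposition \ref{prop-B}. For a subvariety of $F$, the vector $(a,\mu,\theta)$ is a nonnegative combination of $(0,0,-1)$ and $(0,-1,n+2)$, so the forms are nonnegative there too. The second form vanishes on $Y_0$ by the computation above. So does the first, because the two ends of \eqref{eq-theta} agree for $Y_0$; for even $k$, take the vertex to be a point of $\Gamma$. The common zeros of the two forms are therefore the multiples of this class.
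\end{proof}

\section{Linearly general points beyond the linear range}\label{sec-next}

In this section $\Gamma$ is in linearly general position, but need not lie on a rational normal curve.

\begin{theorem}\label{thm-next}
If $r=2n-k+2$, then $\Effb_k(X^n_\Gamma)\subseteq\cS_k(n,r)$.
\end{theorem}

For $r=N+1$, the linear space $\Lambda$ of \S\ref{sec-sparse} meets $Y\times\P^1$ in a curve. We will study this curve using the Gale transform of $\Gamma$. The space of relations
\[
K=\Bigl\{u\in\C^r:\sum u_ip_i=0\Bigr\}
\]
has dimension $c+1$. Since any $n+1$ of the $p_i$ are independent, at most $c$ of the coordinates $u_i$ vanish at any point of $\P(K)$.

Let $\xi$ and $h$ be the two hyperplane classes on $\P(K)\times\P^1$. Given nonzero vectors $\tau_i\in\C^2$, let $\ell_i$ be the section $\tau\mapsto\tau_i\wedge\tau$ of $\cO(h)$. Fix a set $S$ of $2m+2$ indices. Let $W$ be the projective scheme that parametrizes a point of $\P(K)\times\P^1$ together with, for each $i\in S$, a line in the fiber of $\cO(\xi)\oplus\cO(h)$ containing $(u_i,\ell_i)$. It carries tautological line subbundles $M_i\subset\cO(\xi)\oplus\cO(h)$.

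\begin{lemma}\label{lem-nef}
For very general $\tau_i$, the class $(m+1)\xi+ch-\sum_{i\in S}c_1(M_i)$ is nef on $W$.
\end{lemma}

\begin{proof}
As the $\tau_i$ vary, the schemes $W$ form a projective family. Ampleness is open in such a family \cite[Theorem 1.2.17]{Lazarsfeld}, so it suffices to prove nefness for one choice of the $\tau_i$. Split $S$ into sets $S'$ and $S''$ of size $m+1$. Take $\tau_i=\tau'$ on $S'$ and $\tau_i=\tau''$ on $S''$, with $\tau'$ and $\tau''$ independent.

Consider a smooth connected projective curve mapping to $W$. Let $\delta\geq0$, $\alpha\geq0$ and $y_i$ be the degrees of $\xi$, $h$ and $M_i$ on it. We must show that $\sum_Sy_i\leq(m+1)\delta+c\alpha$. By projecting $M_i$ to the two summands, we see that $y_i\leq\max(\delta,\alpha)$ always, that $y_i\leq\delta$ if $u_i\not\equiv0$, and that $y_i\leq\alpha$ if $\ell_i\not\equiv0$.

If $\alpha=0$, then on at least one of $S'$ and $S''$ all the $\ell_i$ are nonzero, so that $y_i\leq0$ there. Hence $\sum_Sy_i\leq(m+1)\delta$.

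If $\alpha>0$, then $y_i$ is the degree of the divisor $F_i$ of common zeros of $u_i$ and $\ell_i$. Let $j\leq c$ be the number of $i\in S'$ with $u_i\equiv0$. Then $\sum_{S'}y_i\leq j\alpha+(m+1)\delta$. For $i\in S''$, the divisor $F_i$ is contained in the fiber over $[\tau'']$, which has degree $\alpha$. Any point lies on at most $c-j$ of these divisors. Hence $\sum_{S''}y_i\leq(c-j)\alpha$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop-next}
Let $r=N+1$ and $|S|=2m+2$, with $m\geq 0$. Every $k$-dimensional variety $Y\subset\P^n$ satisfies
\[
\sum_{i\in S}(a-b_i)\leq(m+1)\Bigl((k+2)a-\sum_{i=1}^rb_i\Bigr)+ca.
\]
\end{proposition}

\begin{proof}
Choose the $\tau_i$ very general. The tensors $p_i\otimes\tau_i$ are independent, as one sees by specializing the $\tau_i$ to two basis vectors, each used at most $n+1$ times. Thus $\Lambda$ has codimension $2n+2-r=k$. By Lemma \ref{lem-dimension} with $\epsilon=1$, it meets $Y\times\P^1$ properly. The intersection is an effective $1$-cycle $B$ on $\Sigma=\Lambda\cap(\P^n\times\P^1)$ with
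\[
\zeta\cdot B=(k+1)a,\qquad h\cdot B=a,\qquad\beta_i:=\mult_{P_i}B\geq b_i.
\]
It suffices to prove that
\begin{equation}\label{eq-curve}
(m+1)\Bigl((\zeta+h)\cdot B-\sum_{i=1}^r\beta_i\Bigr)+c\,h\cdot B-\sum_{i\in S}(h\cdot B-\beta_i)\geq0,
\end{equation}
since the left side is nonincreasing in each $\beta_i$. By additivity, we may replace $B$ by an irreducible curve in $\Sigma$.

Let $z_1,\dots,z_r$ be the coordinates on $\Lambda$ dual to the $p_i\otimes\tau_i$. At a point $(x,\tau)\in\Sigma$, the tensor $\sum z_ip_i\otimes\tau_i$ is proportional to $x\otimes\tau$. Wedging with $\tau$ gives $\sum z_i\ell_ip_i=0$. So $u=(z_i\ell_i)_i$ is a section of $K\otimes\cO_\Sigma(\zeta+h)$.

At most one $\ell_i$ vanishes at any point, so the zeros of $u$ are the points $P_j$. Near $P_j$, the $\ell_i$ with $i\neq j$ are units and the $z_i$ with $i\neq j$ generate the maximal ideal. The zero scheme of $u$ is therefore reduced. Let $D_j$ be the pullback of $P_j$ to the normalization $\tilde B$; it is a divisor of degree $\beta_j$. Then $u$ defines a morphism $\tilde B\to\P(K)$ under which $\cO(\xi)$ pulls back to $\cO(\zeta+h)(-\sum D_j)$.

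For $i\in S$, put $M_i=\cO(h)(-D_i)$. Since $z_i$ vanishes on $D_j$ for $j\neq i$, there is a map
\[
(z_i,1):M_i\to\cO(\xi)\oplus\cO(h).
\]
Its first component is an isomorphism near $D_i$, and its second is an isomorphism away from $D_i$. Thus $M_i$ is a subbundle, and its section $\ell_i$ maps to $(u_i,\ell_i)$. We obtain a morphism $\tilde B\to W$. The left side of \eqref{eq-curve} is the degree on $\tilde B$ of the nef class of Lemma \ref{lem-nef}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-next}]
Let $Y$ be a $k$-dimensional variety and set $\mu=\sum b_i-(k+1)a$. If $\mu\leq0$, the class of $Y$ is a combination of linear classes, as in Lemma \ref{lem-linear}. Suppose that $\mu>0$. Theorem \ref{thm-sparse}, applied to $\Gamma\setminus\{p_i\}$, gives $b_i\geq\mu$ for each $i$. Hence \eqref{eq-A} holds with equality.

Let $|I|=k-2t$ and $m=c+t$. The complement $S$ of $I$ has $2m+2$ elements, and Proposition \ref{prop-next} reads
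\[
(2m+2)a-(k+1)a-\mu+\sum_{i\in I}b_i\leq(m+1)(a-\mu)+ca.
\]
This rearranges to \eqref{eq-B}, and Lemma \ref{lem-secant} completes the proof.
\end{proof}

For more points we have the following weaker statement.

\begin{proposition}\label{prop-approx}
Let $\Gamma$ consist of $r\geq N$ linearly general points. If $aH_k-\sum b_iE_{i,k}$ is pseudoeffective, then $(1+\frac1k)aH_k-\sum b_iE_{i,k}\in\cS_k(n,r)$.
\end{proposition}

\begin{proof}
It suffices to treat the strict transform of a variety. Order the $b_i$ decreasingly and put $\mu=b_N$. Theorem \ref{thm-sparse} gives $\sum_{i\leq N}b_i\leq(k+1)a$, which is \eqref{eq-A}. For $|I|=k-2t$, it also gives $\sum_Ib_i+2(c+t)\mu\leq(k+1)a$. Averaging this with $\sum_Ib_i\leq(k-2t)a$, we find
\[
\sum_{i\in I}b_i+(c+t)\mu\leq\Bigl(k-t+\frac12\Bigr)a\leq(k-t)\Bigl(1+\frac1k\Bigr)a.
\]
Now apply Lemma \ref{lem-secant} with $(1+1/k)a$ in place of $a$.
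\end{proof}

\begin{question}
Does $\Effb_k(X^n_\Gamma)\subseteq\cS_k(n,r)$ hold for every set of $r\geq2n-k+3$ linearly general points?
\end{question}

For divisors, this would follow from the conjecture of Catalisano and Gimigliano \cite{CG} that, among fat points with linearly general support, those supported on a rational normal curve have the smallest Hilbert function.

\end{document}
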